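# Weighted matching in $O(n(m+n\log n))$ time from a balanced elimination tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabow proved that one search of Edmonds' weighted matching algorithm can be done in $O(m+n\log n)$ time and $O(m)$ space. We give a simpler proof. We keep an elimination tree of logarithmic height over the alternating forest. Each blossom then needs only $O(\log n)$ candidate edges in the amortized sense, so a merge can reprocess all of them. One rebalancing rule and one potential function control the elimination tree. The only data structure used without proof is the Fibonacci heap.

## 1. Introduction

Let $G$ have $n$ vertices, $m\ge n/2$ edges and real edge weights $w$.

**Theorem 1** (Gabow [9, 11]). *One search of Edmonds' algorithm can be done deterministically in $O(m+n\log n)$ time and $O(m)$ space. Hence a maximum-weight perfect matching, a maximum-weight matching, or a maximum-weight matching of prescribed cardinality can be found, when it exists, in $O(n(m+n\log n))$ time and $O(m)$ space.*

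### Previous work

Edmonds [4] gave the first polynomial algorithm. It was implemented in time

- $O(n^3)$ by Gabow [7] and Lawler [15];
- $O(mn\log n)$ by Galil, Micali and Gabow [12];
- $O(n(m\log\log\log_{2+m/n}n+n\log n))$ by Gabow, Galil and Spencer [6].

Theorem 1 matches the bound of Fredman and Tarjan [5] for bipartite graphs. The simplest proof I know of is [11], which simplifies [9]. It is the version recently implemented by Alfaraj and Al-Herz [1].

The difficulty is to find the least-slack edge between distinct outer blossoms while blossoms merge. The solution in [11] has three layers.

1. A *supporting forest* represents inner blossoms by alternating paths through them, so that it changes only by gaining leaves.
2. A dynamic nearest-common-ancestor structure turns every edge into two back edges. It comes from a separate paper [10] and is built on compressed trees and "fat" preorder numbers.
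3. The back edges are classified into three changing types and kept in ranked packets and loose lists. They are paid for by credits and by charges to the stems of rank-maximal blossoms.

### What is new

The bounds are Gabow's; the proof is new. We replace all three layers by a direct solution of the following problem.

A tree $T$ starts as one node. Each edge of $T$ is *open* when created and may later be marked *contracted*. The components formed by the contracted edges are called *classes*. A *link* is a pair of nodes with a real key. It is *live* if its ends lie in different classes. A **link queue** supports these operations:

- **AddLeaf**: attach a new leaf to a given node.
- **Subdivide**: subdivide a given open edge by a new node.
- **Contract**: mark a given open edge as contracted.
- **Insert**: add a link.
- **FindMin**: return a live link of minimum key, if there is one.

**Theorem 2.** *Given a bound $N\ge2$ on the number of nodes, any $q$ operations can be performed online in $O(q+N\log N)$ time and $O(q+N)$ space. The class of a node is available in $O(1)$ time.*

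The idea is as follows. A link $uv$ can be replaced by two halves $uc$ and $cv$, for any node $c$ on the path from $u$ to $v$. We take $c$ to be a nearest common ancestor in a shallow elimination tree of $T$. Each half then leads from a class to one of its $O(\log N)$ ancestors, and only the cheapest half to each ancestor matters. The elimination tree is ternary and shallow, so its nearest common ancestors are just longest common prefixes of short strings. Since Subdivide is supported, $T$ can follow the alternating forest directly.

Sections 2 and 3 prove Theorem 2 and contain the new argument. Section 4 supplies the standard remainder of the search, so that no lemma of [10] or [11] is needed.

Gabow's tree-blossom-merging problem is the special case of Theorem 2 with only back edges and no subdivisions. Theorem 2 can therefore also replace that component of his $b$-matching and $f$-factor algorithms. We do not revisit their other parts.

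### Borrowed ideas and model

Splitting a link at a node of its path is from [9]. Keeping only the cheapest of parallel candidates goes back to [7, 15]. Splitting tree paths at separators is classical [3], as is reading common ancestors from bit strings [14]. For elimination trees of trees, see [2]. Our rebalancing adapts Gonnet's internal path reduction [13] from binary search trees.

As in [10, 11], we use a RAM with logarithmic word size and unit-cost arithmetic on weights. We use one result from [5]: a Fibonacci heap with $O(N)$ items takes linear space, $O(1)$ amortized time for insert, decrease-key and find-min, and $O(\log N)$ amortized time for delete.

## 2. A balanced elimination tree

We may assume that $T$ has maximum degree 3. To arrange this, give each node $u$ a *latest copy*, initially $u$ itself. To add a leaf at $u$, first attach a new copy to the latest copy and contract that edge. Then attach the leaf to the new copy. This at most doubles $N$.

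An *elimination tree* of $T$ is a rooted tree $H$ on the same nodes with the following property. Write $H_v$ for the set of descendants of $v$, including $v$. Then the sets $H_u$, for the children $u$ of $v$, are the components of $T[H_v-v]$.

In Sections 2 and 3, *ancestor*, *child*, *depth* and *nca* (nearest common ancestor) refer to $H$. *Neighbor*, *path* and *connected* refer to $T$. A node counts as its own ancestor.

Each $H_v$ is connected, and each node has at most three children. We need two more facts.

**(E1)** *Every nonempty connected set $X$ contains a node $\mathrm{top}(X)$ with $X\subseteq H_{\mathrm{top}(X)}$.*

Descend from the root. If $X\subseteq H_v$ and $v\notin X$, then $X$ lies in one component of $H_v-v$, and we move to the corresponding child.

**(E2)** *The node $c=\mathrm{nca}(u,v)$ lies on the path from $u$ to $v$.*

This path stays in the connected set $H_c$, and no component of $H_c-c$ contains both $u$ and $v$.

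### Adding a node

When $T$ gains a node $p$, make $p$ a child of its deepest neighbor $v$. If $p$ subdivides $uv$, then $u$ is an ancestor of $v$, by (E1) applied to the old edge.

For each proper ancestor $a$ of $v$, the node $p$ joins the component of $H_a-a$ that contains $v$. In $H_v-v$ it forms a component by itself. No other set $H_a$ is affected, so $H$ remains an elimination tree.

### Lifting a node

Let $S=H_x$ and $c\in S$. To *lift $c$ in $S$*, put $c$ in the place of $x$. The new parent of each other $v\in S$ is its nearest old proper ancestor in its own component of $S-c$, or $c$ if there is none. The new descendant sets are

$$
H'_c=S,\qquad H'_v=H_v\cap C\ \text{ for $v$ in a component $C$ of $S-c$},\qquad H'_v=H_v\ \text{ for } v\notin S. \tag{1}
$$

The result is an elimination tree. Indeed, the children of $c$ are the tops of the components $C$, and $H'_{\mathrm{top}(C)}=C$. Now let $v\in C$. Intersections of subtrees are connected, so the components of $H'_v-v$ are the nonempty sets $D=H_u\cap C$ with $u$ an old child of $v$. For each such $D$, the node $\mathrm{top}(D)$ is a new child of $v$ with descendant set $D$.

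Note that **a lift gives each node of $S$ at most one new ancestor, namely $c$, and gives other nodes none.**

### The rebalancing rule

Let $L=\lceil\log_2N\rceil$. Call $x$ *unbalanced* if $|H_x|\ge L$ and $x$ has a child $x'$ with a child $x''$ such that $|H_{x''}|>\frac23|H_x|$.

The *median* of three nodes of $T$ is the node that lies on the path between every two of them. The median of $x,x',x''$ belongs to $H_x$, since $H_x$ is connected. After adding a node, we do the following.

> While some $x$ is unbalanced, lift the median of $x,x',x''$ in $S=H_x$.

**Lemma 3.** *Rebalancing terminates and leaves $H$ with height at most $h=O(\log N)$. Over all lifts, $\sum|S|=O(N\log N)$. The number of lifts is $O(N)$.*

*Proof.* Suppose no node is unbalanced. Going down from the root, $|H_v|$ shrinks to at most $2/3$ of its value every two steps, until it is below $L$. So the height is at most $h=2\log_{3/2}N+L+2$.

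Let $\Phi\ge0$ be the sum of all depths. Adding a node raises $\Phi$ by at most $h+1$.

Consider a lift of the median $c$. Each component of $S-c$ contains at most one of $x,x',x''$. A node of $H_{x''}$ had all three as ancestors. Its new ancestors in $S$ are $c$ and its old ancestors in its own component, so its depth falls by at least 1. Every other node of $S$ gains at most 1 in depth. Hence $\Phi$ falls by at least

$$|H_{x''}|-\bigl(|S|-|H_{x''}|\bigr)>|S|/3.$$

Thus rebalancing terminates, and $\sum|S|\le3N(h+1)$. Every lift has $|S|\ge L$, so there are $O(N)$ lifts. ∎

**Lemma 4.** *We can maintain $H$ in $O(N\log N)$ total time and $O(N)$ space so that, after each rebalancing, the depth of $\mathrm{nca}(u,v)$ is available in $O(1)$ time for all $u,v$.*

*Proof.* Store the sizes $|H_v|$. Adding a node changes $O(h)$ of them.

A lift takes $O(|S|)$ time. Traverse $T[S]$ to find the median $c$ and the at most three components of $S-c$. Then traverse the old subtree on $S$, carrying the nearest ancestor in each component. This gives the new parents. Finally recompute the sizes in $S$.

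Testing a node for imbalance takes $O(1)$ time, and we keep a list of nodes to test. Adding a node can unbalance only its ancestors. A lift can unbalance only nodes of $S$ and the parent of the lifted node. By Lemma 3, the total time is $O(N\log N)$.

Give siblings distinct digits from $\{1,2,3\}$. A lifted node inherits the digit of the node it replaces. The *address* of a node is the string of digits leading to it from the root. When rebalancing ends, recompute the addresses and depths of the new node and of the nodes in the sets $S$, parents first. No other address has changed.

An address has $O(\log N)$ bits, so it occupies $O(1)$ words. The depth of $\mathrm{nca}(u,v)$ is the length of the longest common prefix of the two addresses. We find it by exclusive-or and $O(1)$ lookups in a table of $\lfloor\log_2i\rfloor$ for $1\le i\le N$. ∎

## 3. The link queue: proof of Theorem 2

Each node stores its class. A contraction relabels the smaller class, for $O(N\log N)$ time in total.

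Let $P(u,v)$ be the set of open edges on the path from $u$ to $v$. It depends only on the classes of $u$ and $v$, so we may also write $P(X,v)$ for a class $X$. A link $e=uv$ is live exactly when $P(e)=P(u,v)$ is nonempty.

Each class $X$ stores $\mathrm{top}(X)$ and a *bag*, which is an unsorted list of *entries* $(v,e)$. Here $v$ is a node, called the *target*, and $e$ is a link. The entry has the key of $e$, and it *covers* the edges of $P(X,v)$. "The bag of a node" means the bag of its class.

Each bag remembers its cheapest entry. One Fibonacci heap holds the bags, keyed by these entries, with key $\infty$ for an empty bag. Adding an entry takes at most one decrease-key.

### Operations

**FindMin** returns the link of the cheapest entry, or reports none if all bags are empty.

**Insert$(e)$.** Let $x,y$ be the tops of the classes of the ends of $e$, with $x$ at least as deep as $y$. If $x\ne y$, put $(y,e)$ in the bag of $x$. We call this entry *raw*.

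**AddLeaf, Subdivide, Contract.** First update $T$, the classes and $H$, including rebalancing. Call a class *dirty* if it is new or contains a node that was just lifted. A new class is either a new node or the union formed by a contraction; a union inherits both old bags. Then do the following.

1. *Retire* the bags of all dirty classes, deleting them from the heap. Give each dirty class a new empty bag. Recompute its top, which is the last member of the class on the walk from any member to the root of $H$.
2. Process each retired bag. Let $x$ be the current top of its class. Keep one cheapest entry for each target and discard the rest. Then *split* each kept entry $(v,e)$:

> Let $y$ be the top of the class of $v$, and let $c=\mathrm{nca}(x,y)$.
> If $c\ne x$, put $(c,e)$ in the bag of $x$.
> If $c\ne y$, put $(c,e)$ in the bag of $y$.

### Correctness

Three invariants hold between operations.

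- **(I1)** The target of an entry in the bag of $X$ lies outside $H_{\mathrm{top}(X)}$.
- **(I2)** An entry $(v,e)$ covers only edges of $P(e)$.
- **(I3)** For each link $e$, each edge of $P(e)$ is covered by an entry whose key is at most that of $e$.

By (I1), each entry has its target outside its class, so it covers some edge. By (I2), its link is live. By (I3), every live link has an entry that is at least as cheap. So FindMin is correct.

*Proof of (I2) and (I3).* A raw entry for $e$ covers exactly $P(e)$. Adding a leaf changes no existing set $P$. Contracting an edge removes it from all sets $P$, and subdividing an edge replaces it by its halves in all of them. A discarded entry covers the same edges as a kept entry that is at least as cheap. Finally, (E2) gives $P(x,v)=P(x,y)=P(x,c)\cup P(y,c)$. So the entries made by a split together cover exactly what the old entry covered.

*Proof of (I1).* When an entry is created, its target differs from the top of the class and is no deeper than that top. So (I1) holds at that moment.

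Now consider a tree operation in which $X$ is not dirty, and let $x=\mathrm{top}(X)$. Adding a node puts no old node into $H_x$. A lift with $x\notin S$ does not change $H_x$. In a lift with $x\in S$, the connected set $X\subseteq S$ avoids the lifted node $c$, so it lies in one component $C$ of $S-c$. Then (1) gives

$$X\subseteq H'_x=H_x\cap C\subseteq H_x.$$

So $x$ remains the top of $X$, and (I1) is preserved.

### Time

The number of bags ever created is $O(N)$: at most one for each node, contraction and lift.

Apart from its entries, a bag costs $O(\log N)$ time. This pays for finding its top and for its heap insertion and deletion. It also pays for listing the ancestors of $x$ by depth in step 2. With that list, Lemma 4 gives each $\mathrm{nca}(x,y)$ in $O(1)$ time.

Duplicate targets are removed using a scratch array indexed by nodes, which is cleared by rescanning the bag. Thus each entry costs $O(1)$ time, and it remains to count entries.

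There are at most $q$ raw entries. Each entry is split at most once, into at most two. So the number of entries ever created is at most $3q+2R$, where $R$ is the number of splits of non-raw entries.

**Claim.** $R=O(N\log N)$.

Consider a bag created for a class with top $x$. Every non-raw entry put into it has a target that is, at that moment, a proper ancestor of $x$. When the bag is created, $x$ has at most $h$ proper ancestors. It gains at most one in each lift with $x\in S$.

If $\ell$ such lifts occur during the life of the bag, its non-raw entries have at most $h+\ell$ distinct targets. So at most $h+\ell$ of them are split. Bags with the same top have disjoint lifetimes. Summing over all bags and using Lemma 3,

$$R\le O(N)\cdot h+\sum_{\text{lifts}}|S|=O(N\log N).$$

This proves the claim and the time bound.

### Space

One more rule makes the space linear. Let $k$ be the number of links so far. Whenever an operation ends with more than $3k+N$ entries, *restart*: empty the bags, rebuild the heap, and Insert all $k$ links again. The invariants and the proof of the claim are unaffected.

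Count each raw entry twice and each other entry once. Insert raises this count by at most 2. Splitting a raw entry does not raise it, and splitting any other entry raises it by at most 1.

Hence each restart is preceded by more than $k+N$ splits of non-raw entries since the previous restart, or since the beginning. These splits pay for the restart and for its at most $k$ new raw entries. A tree operation at most doubles the number of entries, so the space is always $O(k+N)$. ∎

## 4. Edmonds' search: proof of Theorem 1

### The algorithm

We recall Edmonds' algorithm [4]. Let $M$ be a matching, and call a vertex *free* if it is unmatched.

A single vertex is a *blossom* and is its own *base*. A larger blossom is the union of disjoint blossoms $B_0,\dots,B_{2r}$ with $r\ge1$, called its *children*, joined in this order by a cycle of edges. The edge between $B_{2i-1}$ and $B_{2i}$ is matched and joins their bases. The base of the union is the base of $B_0$.

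The algorithm keeps $M$ and a laminar family of fewer than $2n$ blossoms, including all singletons. It also keeps numbers $y(v)$ for the vertices and $z(B)\ge0$ for the nonsingleton blossoms. The *slack* of an edge $uv$ is

$$y(u)+y(v)+\sum_{B\ni u,v}z(B)-w(uv).$$

All slacks are nonnegative. Matched edges and edges of blossom cycles are *tight*, meaning that their slack is 0.

A *search* grows a forest $F$ of tight edges on the maximal blossoms. Its roots are the blossoms with a free base. Blossoms at even depth are *outer*, those at odd depth are *inner*, and those outside $F$ are *unreached*. A vertex has the status of its maximal blossom. Each inner blossom has exactly one child in $F$, joined to it by the matched edge at its base.

A clock $t$ runs from 0. The value $y$ falls at rate 1 on outer vertices and rises at rate 1 on inner vertices. On maximal blossoms, $z$ rises at rate 2 if the blossom is outer and falls at rate 2 if it is inner. The search repeatedly advances to the earliest of these events.

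- **Grow.** An edge from an outer vertex to an unreached blossom $B$ is tight. Add $B$ to $F$ as inner, and add the blossom matched to it as outer.
- **Shrink or augment.** An edge between distinct outer blossoms is tight. If they are in the same tree, the resulting cycle becomes a new outer blossom with $z=0$. Otherwise augment $M$ along the resulting path between two roots, and end the search.
- **Expand.** A nonsingleton inner blossom $B$ has $z(B)=0$. Remove $B$ from the family. In $F$, replace it by the even-length path along its cycle from the child entered by its parent edge to the child containing its base. Its other children become unreached.

Slack is constant inside maximal blossoms, on $F$ and on $M$. It falls only on the edges that the events watch. So the invariants are preserved.

Start with $M=\emptyset$, only singleton blossoms, and $y\equiv\frac12\max w$. Free vertices are always outer, so they share the minimum value $\lambda$ of $y$. Summing slacks over any matching $M'$ with $|M'|=|M|$ gives

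$$w(M')\le\sum_v y(v)-(n-2|M|)\lambda+\sum_Bz(B)\lfloor|B|/2\rfloor,$$

with equality for $M'=M$. Thus $M$ always has maximum weight for its cardinality.

Suppose no further event can occur. Then all inner blossoms are singletons, and deleting them leaves each outer blossom as an odd component. These components outnumber the deleted vertices by the number of free vertices. So $M$ has maximum cardinality.

Hence $O(n)$ searches produce an optimal matching of every feasible cardinality in turn. This solves each problem in Theorem 1. It remains to implement one search.

### Dual values

Outer vertices stay outer, and every grow or shrink creates one. Every non-outer blossom existed at the start of the search, and every expansion destroys one. So a search involves $O(n)$ events and $O(n)$ blossoms.

For an outer vertex $u$, store the constant $a(u)=y(u)+t$. A non-outer vertex $v$ in a maximal blossom $B$ has $y(v)=y_0(v)+d(B)$. Here $y_0(v)$ is its value at $t=0$, and $d(B)$ is the total time that the vertices of $B$ have been inner. When $B$ is expanded, its children inherit $d(B)$.

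Both $d(B)$ and $z(B)$ are linear in $t$ between changes in the status of $B$. We store them with a timestamp and evaluate them in $O(1)$ time.

We scan the edges at each vertex once, just after it becomes outer. The scan supplies the two structures below.

### Shrink and augment events

Use a link queue. Its classes are the blossoms of $F$ and a dummy root. Its open edges are the edges of $F$ and edges from the dummy root to the roots of $F$.

- A grow is two AddLeaf operations.
- A shrink contracts the forest edges of the cycle.
- In an expansion of $B$, the node of $B$ comes to stand for the first blossom of the replacing path. The edge to its child in $F$ is subdivided once for each further blossom on that path.

When a vertex becomes outer, associate it with any node in the class of its blossom. This remains valid, because outer blossoms only merge.

When a scan finds an edge $uv$ with both ends outer, insert a link between their nodes with key $(a(u)+a(v)-w(uv))/2$. While the link is live, this key is the time at which $uv$ becomes tight. So FindMin gives the next shrink or augment event. By Theorem 2 with $N=O(n)$, the total cost is $O(m+n\log n)$.

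### Grow and expand events

For a non-outer vertex $v$, let $\kappa(v)$ be the minimum of $a(u)+y_0(v)-w(uv)$ over its outer neighbors $u$, or $\infty$ if it has none. Let $\kappa(B)=\min_{v\in B}\kappa(v)$. Each minimum is stored with an edge attaining it.

An unreached blossom $B$ has its grow event at time $d(B)+\kappa(B)$. A second Fibonacci heap holds these times and the expansion times of the inner blossoms. It undergoes $O(n)$ insertions and deletions and $O(m)$ decrease-keys.

We maintain $\kappa(B)$ by a simple form of list splitting (cf. [8]). At the start of the search, number the vertices so that every blossom is an interval. Cut each non-outer maximal blossom into its $O(\log n)$ maximal subintervals of the form $[i2^j,(i+1)2^j)$, called *pieces*.

Each vertex points to its piece, and each piece points to its blossom. Pieces and blossoms store their minimum $\kappa$. Finding the blossom of $v$, or decreasing $\kappa(v)$, takes $O(1)$ time.

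When $B$ is expanded, each piece of a child is either a piece of $B$ or a proper part of one. Build the pieces of the second kind by scanning their vertices. Each scan at least halves the piece of the scanned vertex, so the scans cost $O(n\log n)$ in total. Then set the blossom pointers of the pieces and the minimum of each child, in $O(\log n)$ time per child.

### Carrying out the events

The maximal blossom of any vertex is now available in $O(1)$ time, from its class or its piece. Each nonroot blossom of $F$ stores the graph edge to its parent.

Given a tight edge between outer blossoms, walk up $F$ from its two ends alternately, marking blossoms. If the walks meet, we have found the cycle in time proportional to its length. For an expansion, find the entered child by scanning the intervals of the children. Both costs are proportional to the number of children of the blossom created or destroyed, so they total $O(n)$.

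If the walks end at different roots, augment. Renumber the vertices so that the current blossoms are intervals, and flip the edges of the path. Each blossom on the path needs a new base, namely its end of its new matched edge. To make $v$ the base of $B$, find the child containing $v$, match the other children in pairs along the cycle, and recurse into every child with its new base. This takes $O(n)$ time in all, as does writing out the final values of $y$ and $z$.

One search therefore takes $O(m+n\log n)$ time and $O(m+n)=O(m)$ space. This proves Theorem 1. ∎
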